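\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\na}{\mathbb N}
\newcommand{\tN}{\mathsf{\tilde N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Normality along F{\o}lner sequences without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(F_n)$ be a F{\o}lner sequence in a countably infinite cancellative
semigroup $G$. We give short, self-contained proofs of two theorems of
Bergelson, Downarowicz and Misiurewicz:
\begin{itemize}
\item If $\sum_n\alpha^{|F_n|}<\infty$ for all $\alpha\in(0,1)$, then almost
every $x\in\{0,1\}^G$ is $(F_n)$-normal. The proof counts tuples of disjoint
occurrences of a block and applies Markov's inequality.
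\item With no condition on the growth of $|F_n|$, there is an effectively
defined $(F_n)$-normal element. It is obtained by greedily pairing
coordinates and giving paired coordinates opposite digits.
\end{itemize}
Neither proof uses tilings, an embedding of $G$ in a group, or a
concentration theorem.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Borel \cite{Bo}, almost every sequence of tosses of a fair
coin is \emph{normal}: each 0-1 word of length $k$ has frequency $2^{-k}$ in
it. Champernowne \cite{Ch} showed how to write down a normal sequence
explicitly. In both results the digits are indexed by $(\na,+)$ and
frequencies are measured along the intervals $\{1,\dots,n\}$. Bergelson,
Downarowicz and Misiurewicz \cite{BDM} extended both to cancellative amenable
semigroups and general averaging sets. Let us recall their setting.

Throughout, $G$ is a countably infinite semigroup with two-sided
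cancellation, and $\lambda$ is the product measure $(\frac12,\frac12)^G$ on
$\{0,1\}^G$. For $h\in G$ and $F\subset G$ put $h^{-1}F=\{g\in G:hg\in F\}$.
Nonempty finite sets $F_n\subset G$ form a \emph{F{\o}lner sequence} if
$|F_n\setminus h^{-1}F_n|=o(|F_n|)$ for each $h\in G$. A \emph{block} is a
function $B\in\{0,1\}^K$, where $K\subset G$ is nonempty and finite. It
\emph{occurs in $x\in\{0,1\}^G$ at $g$} if $x_{hg}=B(h)$ for all $h\in K$. We
write
\[
\tN(B,x,F)=|\{g\in F: B\text{ occurs in $x$ at }g\}|.
\]

\begin{defn}\label{def}
Given a F{\o}lner sequence $(F_n)$, an element $x\in\{0,1\}^G$ is
\emph{$(F_n)$-normal}\footnote{The definition in \cite{BDM} counts the
occurrences lying entirely inside $F_n$. This makes no difference; see Remark
\ref{same}.} if, for every nonempty finite $K\subset G$ and every
$B\in\{0,1\}^K$,
\begin{equation}\label{normal}
\lim_{n\to\infty}\frac{\tN(B,x,F_n)}{|F_n|}=2^{-|K|}.
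\end{equation}
\end{defn}

The main theorem of \cite{BDM} (Theorem 4.2 there) is the last sentence of
the following statement.

\begin{thm}\label{main}
Let $(F_n)$ be a sequence of nonempty finite subsets of $G$ with
$\sum_n\alpha^{|F_n|}<\infty$ for every $\alpha\in(0,1)$. Then
$\lambda$-almost every $x$ satisfies \eqref{normal} for all blocks. In
particular, if $(F_n)$ is a F{\o}lner sequence, then $\lambda$-almost every
$x$ is $(F_n)$-normal.
\end{thm}

Without the growth condition the normal elements may form a null set
\cite[Remark 4.5]{BDM}. They nevertheless exist \cite[Theorem 5.1 and
Corollary 5.3]{BDM}.

\begin{thm}\label{eff}
For every F{\o}lner sequence $(F_n)$ in $G$ there is an effectively defined
$(F_n)$-normal element of $\{0,1\}^G$.
\end{thm}

As in \cite{BDM}, ``effectively defined'' means given by an inductive rule
which settles each digit in finitely many steps. The semigroup and the
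F{\o}lner sequence are regarded as given and are not assumed computable.

The original proofs of both theorems rest on the tiling theorem of
Downarowicz, Huczek and Zhang \cite{DHZ}. For groups, Theorem \ref{main} is
also essentially contained in the work of Bernshteyn \cite{Be}. His proof,
the simplest earlier one known to us, replaces tilings by a concentration
inequality for martingales. The Appendix compares these arguments with ours.

The paper is arranged as follows.

\smallskip
$\bullet$ Section \ref{pre} records the elementary consequences of
cancellativity and of the F{\o}lner condition. Only \eqref{overlap} is needed
to prove Theorem \ref{main}.

\smallskip
$\bullet$ Section \ref{full} proves Theorem \ref{main}. The idea is that a
block which occurs too often has exponentially more tuples of disjoint
occurrences than expected. Counting such tuples is a known device of
probabilistic combinatorics, due to Erd\H os and Tetali \cite{ET} and
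developed by Janson and Ruci\'nski \cite{JR}. Our Lemma \ref{tail} is a
stripped-down form of Warnke's argument \cite[proof of Theorem 9]{Wa}, and we
prove it in full.

\smallskip
$\bullet$ Section \ref{pair} proves Theorem \ref{eff}, independently of
Section \ref{full}. The construction recalls the rule of Ehrenfeucht and
Mycielski \cite{EM}, in which a new digit is the opposite of one that
followed the same context earlier. We have not seen the pairing version used
here in the literature.

\section{Preliminaries}\label{pre}

Let $K\subset G$ be nonempty and finite, and let $g\in G$. By cancellativity,
$|Kg|=|gK|=|K|$. Also, for given $h,h'\in K$ the equation $h'g'=hg$ has at
most one solution $g'$, so
\begin{equation}\label{overlap}
|\{g'\in G:Kg'\cap Kg\ne\emptyset\}|\le|K|^2.
\end{equation}

For a finite set $F\subset G$ let
$\partial_KF=\bigcup_{h\in K}(F\triangle h^{-1}F)$. Thus
\begin{equation}\label{bd}
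\text{if $g\notin\partial_KF$ and $h\in K$, then }\ g\in F\iff hg\in F.
\end{equation}

\begin{lem}\label{fol}
If $(F_n)$ is a F{\o}lner sequence and $K$ is nonempty and finite, then
$|\partial_KF_n|=o(|F_n|)$ and $|KF_n|-|F_n|=o(|F_n|)$. Moreover,
$|F_n|\to\infty$.
\end{lem}

\begin{proof}
Since $|h^{-1}F|\le|F|$, we have
$|F\triangle h^{-1}F|\le2|F\setminus h^{-1}F|$. We also have
$|hF\setminus F|=|F\setminus h^{-1}F|$. Summing over $h\in K$ gives the first
two claims. Hence $|K|\le|KF_n|\le2|F_n|$ for large $n$, and $|K|$ can be
arbitrarily large.
\end{proof}

\begin{rem}\label{same}
In \cite{BDM} normality is defined by counting the occurrences of $B$ at
elements $g$ with $Kg\subset F_n$, where $g$ may also be an adjoined
identity. By \eqref{bd}, this count differs from $\tN(B,x,F_n)$ by at most
$|\partial_KF_n|+1=o(|F_n|)$. So the two definitions agree.
\end{rem}

\section{Normal elements form a set of full measure}\label{full}

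\begin{lem}\label{tail}
Let $B\in\{0,1\}^K$ be a block, $p=2^{-|K|}$ and $\eps>0$. For every nonempty
finite $F\subset G$,
\[
\lambda\{x:\tN(B,x,F)\ge(p+2\eps)|F|\}\le\alpha^{|F|},
\quad\text{where }\ \alpha=\Bigl(\frac p{p+\eps}\Bigr)^{\eps/|K|^2}<1.
\]
\end{lem}

\begin{proof}
Put $m=\lceil\eps|F|/|K|^2\rceil$. Let $Z(x)$ be the number of tuples
$(g_1,\dots,g_m)\in F^m$ such that the sets $Kg_i$ are pairwise disjoint and
$B$ occurs in $x$ at every $g_i$. For a fixed tuple with disjoint sets
$Kg_i$, these occurrences prescribe $m|K|$ distinct digits of $x$, which has
probability $p^m$. Therefore
\[
\int Z\,d\lambda\le(p|F|)^m.
\]
Suppose that $B$ occurs in $x$ at $(p+2\eps)|F|$ or more elements of $F$, and
choose $g_1,\dots,g_m$ among them one at a time. By \eqref{overlap}, at each
step the previous choices rule out at most $(m-1)|K|^2<\eps|F|$ elements.
Therefore
\[
Z(x)\ge\bigl((p+\eps)|F|\bigr)^m.
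\]
By Markov's inequality, such $x$ form a set of measure at most
$\bigl(\frac p{p+\eps}\bigr)^m\le\alpha^{|F|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{tail} and the Borel--Cantelli Lemma to each of the countably
many blocks and each rational $\eps>0$. We find that almost every $x$
satisfies
\[
\limsup_{n\to\infty}\frac{\tN(B,x,F_n)}{|F_n|}\le2^{-|K|}
\quad\text{for all $K$ and all $B\in\{0,1\}^K$}.
\]
For fixed $K$ and $n$, these $2^{|K|}$ frequencies add up to $1$. Hence each
of them converges to $2^{-|K|}$.
\end{proof}

The dynamical form of the theorem \cite[Theorem 4.4]{BDM} follows at once. It
concerns the shifts $\sigma_gx=(x_{hg})_{h\in G}$.

\begin{cor}
For $(F_n)$ as in Theorem \ref{main}, $\lambda$-almost every $x$ satisfies
\[
\lim_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}f(\sigma_gx)=\int f\,d\lambda
\]
for all continuous functions $f$ on $\{0,1\}^G$.
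\end{cor}

\begin{proof}
For the indicator of a cylinder $\{x:x|_K=B\}$ this is \eqref{normal}. Linear
combinations of such indicators are uniformly dense among continuous
functions.
\end{proof}

\section{A normal element defined by pairing}\label{pair}

Fix a F{\o}lner sequence $(F_n)$ and an enumeration of $G$. The words
``first'' and ``earlier'', and the symbol $\max$, refer to this enumeration.
We encode $x\in\{0,1\}^G$ by the signs $s_g=(-1)^{x_g}$, and for a finite set
$L\subset G$ we write $s(L)=\prod_{g\in L}s_g$, with $s(\emptyset)=1$.

\subsection{A criterion for normality}

For a nonempty finite $L\subset G$ and $g\in G$, let
\[
c_L(g)=\sum_{u\in G:\ \max Lu=g}s(Lu\setminus\{g\}).
\]
Each $u$ in this sum solves $hu=g$ for some $h\in L$, so there are at most
$|L|$ terms. Thus $c_L(g)$ is an integer in $[-|L|,|L|]$, and \emph{it
depends only on the signs at elements earlier than $g$}.

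The next lemma is the classical test for normality by Walsh functions
(compare \cite{MF}), with the terms grouped by their last coordinate.

\begin{lem}\label{crit}
If $\sum_{g\in F_n}c_L(g)s_g=o(|F_n|)$ for every nonempty finite
$L\subset G$, then $x$ is $(F_n)$-normal.
\end{lem}

\begin{proof}
We have
\[
\sum_{g\in F_n}c_L(g)s_g=\sum_{u:\ \max Lu\in F_n}s(Lu).
\]
By \eqref{bd}, the right-hand side differs from $\sum_{u\in F_n}s(Lu)$ by at
most $|\partial_LF_n|$. So $\sum_{u\in F_n}s(Lu)=o(|F_n|)$ for every nonempty
finite $L$. The indicator of an occurrence of $B\in\{0,1\}^K$ at $u$ equals
\[
\prod_{h\in K}\frac{1+(-1)^{B(h)}s_{hu}}2
=2^{-|K|}\sum_{L\subset K}(-1)^{\sum_{h\in L}B(h)}s(Lu).
\]
Average over $u\in F_n$. The term $L=\emptyset$ gives $2^{-|K|}$, and all
other terms tend to zero.
\end{proof}

\subsection{The construction}

List the nonempty finite subsets of $G$ as $L_1,L_2,\dots$ and put
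$t_k=\prod_{i=1}^k(2|L_i|+1)$. Let $E_k$ consist of the first $2^kt_k$
elements of $G$, so that $E_1\subset E_2\subset\cdots$. Using Lemma
\ref{fol}, choose $n_1<n_2<\cdots$ such that
\begin{equation}\label{nk}
|E_kF_n|-|F_n|\le\frac{|F_n|}{k|E_k|}\quad\text{for all }n\ge n_k.
\end{equation}
The \emph{level} of $g\in G$ is the least $k$ with
$g\in E_k\cup\bigcup_{n<n_{k+1}}F_n$. Each level has finitely many elements,
and if $n<n_{k+1}$ then all elements of $F_n$ have level at most $k$. The
\emph{type} of an element $g$ of level $k$ is the tuple
\[
\bigl(c_{L_1}(g),\dots,c_{L_k}(g)\bigr).
\]
It is known as soon as the signs earlier than $g$ are known. Elements of the
same type have the same level, and there are at most $t_k$ types of level
$k$.

We define the signs in the order of the enumeration, forming disjoint pairs
of elements as we go.

\medskip\noindent
\textbf{Rule.} On reaching $g$, of level $k$, look for an earlier element
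$g'$ which is not yet paired, has the same type as $g$, and satisfies
$E_kg'\cap E_kg\ne\emptyset$. If there is one, pair $g$ with the first such
$g'$ and put $s_g=-s_{g'}$. Otherwise put $s_g=1$.
\medskip

Each step is finite and no sign is ever revised, so the rule defines
$x\in\{0,1\}^G$ effectively. Call an element \emph{single} if it never gets
paired. If $g'$ and $g$ are distinct single elements of the same type, of
level $k$, then
\begin{equation}\label{single}
E_kg'\cap E_kg=\emptyset,
\end{equation}
since otherwise the later of the two would have been paired on being reached.

\subsection{$(F_n)$-normality of $x$}

\begin{proof}[Proof of Theorem \ref{eff}]
We check the criterion of Lemma \ref{crit} for $L=L_i$. Fix $m\ge i$, and let
$C_m$ be the number of elements of $G$ of level less than $m$. Let $F=F_n$,
where $n_k\le n<n_{k+1}$. We discard three kinds of elements of $F$.

\smallskip
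(1) \emph{Elements of level less than $m$.} There are at most $C_m$ of them.

\smallskip
(2) \emph{Single elements of level at least $m$.} Consider the single
elements $g\in F$ of one type, of level $j$, where $m\le j\le k$. By
\eqref{single}, the sets $E_jg$ are disjoint. Each has $2^jt_j$ elements and
lies in $E_kF$, and $|E_kF|\le2|F|$ by \eqref{nk}. So there are at most
$2^{1-j}|F|/t_j$ such $g$. Summing over the at most $t_j$ types and over
$j\ge m$ gives at most $2^{2-m}|F|$ elements.

\smallskip
(3) \emph{Elements paired with some $g'\notin F$.} Such a partner $g'$
satisfies $hg'\in E_kF\setminus hF$ for some $h\in E_k$. For each $h\in E_k$,
at most $|E_kF|-|F|$ elements $g'$ have this property. Distinct elements have
distinct partners, so by \eqref{nk} we discard at most $|F|/k$ elements.

\smallskip
The rest of $F$ splits into pairs $\{g,g'\}$ of level at least $m\ge i$. In
each pair $c_L(g)=c_L(g')$ and $s_g=-s_{g'}$, so the two terms cancel. Since
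$|c_L|\le|L|$, we obtain
\[
\frac1{|F_n|}\Bigl|\sum_{g\in F_n}c_L(g)s_g\Bigr|
\le|L|\Bigl(\frac{C_m}{|F_n|}+2^{2-m}+\frac1k\Bigr).
\]
As $n\to\infty$, both $|F_n|$ and $k$ tend to infinity, so the upper limit of
the left-hand side is at most $2^{2-m}|L|$. As $m$ is arbitrarily large, this
upper limit is zero.
\end{proof}

\appendix
\section*{Appendix}

We compare the arguments above with the earlier ones.

The proof of Theorem \ref{main} in \cite{BDM} embeds $G$ in a group, takes a
system of tilings from \cite{DHZ}, and makes the tilings syndetic by passing
to a minimal subsystem. The tilings split most of the group into finitely
many sets of positive lower density, on each of which the occurrences of a
block are independent. Bernstein's inequality is then applied to each set.

Bernshteyn \cite[Theorem 2.1]{Be} proves the convergence for every countably
infinite group and all finite sets with $|F_n|/\log n\to\infty$. Once the
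sets are arranged by size, this condition is equivalent to the summability
condition. In particular, for groups it was already known that the F{\o}lner
property can be dropped. His key estimate \cite[Lemma 5.1]{Be} quotes the
bounded differences inequality. Written out in full, that route requires a
Doob martingale, a bound on its increments, and the exponential moment
estimate behind Azuma's inequality. Frej and Huczek \cite{FH} also use the
Azuma--Hoeffding inequality, in an ergodic theorem along F{\o}lner sequences
which need not be tempered.

In Section \ref{full} all of this is replaced by two counts of the same set
of tuples. The argument bounds only the upper tail, which suffices because
the frequencies of blocks add up to one. This is also why we need neither the
sharp exponent of \cite{Wa} nor the integral estimate used to obtain it.

The element constructed for Theorem \ref{eff} in \cite{BDM} is modelled on
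Champernowne's. It is assembled from all blocks over the shapes of a
hierarchy of tilings. The element of Section \ref{pair} is a different one,
and its construction needs no geometric information about $G$ beyond the
inequality \eqref{nk}.

\end{document}
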